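# Hyperbolic times: the optimal integrability exponent and the converse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Araújo proved that if the first hyperbolic time of a map with a non-degenerate exceptional set lies in $L^p$ for some $p>4$, then hyperbolic times have positive frequency almost everywhere. They asked for the smallest possible $p\ge1$. They also asked whether, for local diffeomorphisms, positive frequency implies integrability. We answer both questions. The exponent $p=1$ suffices, with no change in the constants defining hyperbolic times, and this statement fails for every $p<1$. The converse holds on the circle after an arbitrarily small change of constants. It fails on every torus of dimension at least two, where the tail of the first hyperbolic time can decay arbitrarily slowly.

## 1. Introduction

### Setting

Let $M$ be a closed Riemannian manifold with normalized volume $m$, and let $S\subset M$ be compact with $m(S)=0$. Write $d(x)=\operatorname{dist}(x,S)$, with $d\equiv1$ if $S=\emptyset$. Let $f:M\to M$ be a Borel map which is a $C^2$ local diffeomorphism on $M\setminus S$. We assume that there are $B_0,\beta>0$ such that

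$$
\left|\log\frac{\|Df(x)^{-1}\|}{\|Df(y)^{-1}\|}\right|+\left|\log\frac{|\det Df(x)|}{|\det Df(y)|}\right|\le B_0\frac{\operatorname{dist}(x,y)}{d(x)^\beta}
\quad\text{if }\operatorname{dist}(x,y)<\frac{d(x)}2. \tag{1}
$$

This includes the setting of [AA]. That paper also assumes that $f$ is continuous, that $S$ is a submanifold, and that $\|Df^{\pm1}\|\le B_0d^{-\beta}$. We do not need these assumptions.

A *parameter* is a triple $\alpha=(\sigma,\delta,b)$ with $0<\sigma<1$, $\delta>0$ and $0<b<\min\{1/2,1/(4\beta)\}$. Put $d_\delta(x)=d(x)$ if $d(x)\le\delta$, and $d_\delta(x)=1$ otherwise. An integer $n\ge1$ is an *$\alpha$-hyperbolic time* for $x$ if

$$
\prod_{j=n-k}^{n-1}\|Df(f^jx)^{-1}\|\le\sigma^k
\quad\text{and}\quad d_\delta(f^{n-k}x)\ge\sigma^{bk}
\qquad(1\le k\le n).
$$

Let $H_n$ be the set of such $x$. We also count $0$ as a hyperbolic time, so $H_0=M$. Define

$$
h(x)=\inf\{n\ge1:x\in H_n\},\qquad N_n(x)=\#\{0\le j<n:x\in H_j\}.
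$$

The point $x$ has *positive frequency* of hyperbolic times if $\liminf N_n(x)/n>0$.

A parameter $\alpha'=(\sigma',\delta',b')$ *relaxes* $\alpha$ if $\sigma'>\sigma$, $\delta'<\delta$ and $(\sigma')^{b'}<\sigma^b$. Such parameters exist arbitrarily close to $\alpha$. We write $H_n',h',N_n'$ for the objects attached to $\alpha'$. When $S=\emptyset$ only $\sigma$ matters, and we write $h_\sigma$ for $h$.

### Previous results

Alves and Araújo [AA, Theorem C] proved that $h\in L^p(m)$ with $p>4$ implies a uniformly positive frequency of hyperbolic times almost everywhere, for a new constant $\hat\sigma$. For $S=\emptyset$ they needed only $p=1$. They also gave a circle map with unbounded derivative which has positive frequency but $h\notin L^1$. They left two questions open.

1. What is the smallest $p\ge1$ for which their theorem holds?
2. If a $C^2$ local diffeomorphism has positive frequency almost everywhere, must its first hyperbolic time be integrable?

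Pinheiro [P1] showed that when $S=\emptyset$, finiteness of $h$ almost everywhere already implies non-uniform expansion. His results there for $S\neq\emptyset$ assume *slow recurrence*:

$$
\lim_{\varepsilon\to0}\ \operatorname*{ess\,sup}_x\ \limsup_{n\to\infty}\frac1n\sum_{j<n}|\log d_\varepsilon(f^jx)|=0. \tag{2}
$$

Gouëzel [G] obtained mixing rates from the tail of a related first time, assuming both non-uniform expansion and (2). Bose and Murray [BM] estimated the tail of $h$ for a family of maps with unbounded derivative containing the example of [AA]. Pinheiro [P2] studied frequencies of such times relative to a given invariant measure. To my knowledge, $p>4$ has remained the best exponent in Question 1, and Question 2 has remained open.

### New results

Below, $K\ge1$ is the constant of Lemma 2, taken with $\eta=1$. It depends only on $M,B_0,\beta$ and $\alpha$.

**Theorem A.** *Suppose $h\in L^1(m)$. Choose an integer $L\ge1$ with $K\sum_{k\ge L}m(h>k)\le1/2$. Then, for the same parameter $\alpha$ and almost every $x$, the following limit exists and satisfies*

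$$
\theta(x):=\lim_{n\to\infty}\frac{N_n(x)}n\ \ge\ \frac1{2L}.
$$

*Up to a null set, $M$ is covered by the basins of at most $K\int h\,dm$ ergodic absolutely continuous invariant probabilities, and $\theta$ is almost everywhere constant on each basin. If $h\in L^2(m)$, then (2) also holds.*

Thus the answer to Question 1 is $p=1$. The proof in [AA] first derives (2), which is where $p>4$ is used. Our proof of positive frequency does not pass through (2).

**Theorem B.** *Theorem A fails if $L^1$ is replaced by $\bigcap_{0<p<1}L^p$.*

*(a) There is an analytic expanding circle map such that $h_{1/2}\in L^p$ for all $p<1$, while its $\frac12$-hyperbolic times have frequency zero almost everywhere.*

*(b) For the doubling map there is a countable compact set $S$ with two properties. For one parameter, $h\in L^p$ for all $p<1$. For every parameter, $\liminf N_n/n=0$ almost everywhere.*

Example (a) lies in the class considered in [AA]. Example (b) shows that, in our setting, changing the parameter does not help. We do not decide whether some $p<1$ suffices when $S$ is a nonempty submanifold and the parameter is also allowed to change.

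For the converse, call $f$ *covering* if for every nonempty open $U$ there are $I\in\mathbb N$ and $c>0$ with

$$
\sum_{i=0}^I f^i_*(m|U)\ge c\,m. \tag{3}
$$

A Lipschitz map is covering if, for every such $U$, finitely many forward images of $U$ cover $M$. Indeed, every Borel set $A$ is then contained in $\bigcup_{i\le I}f^i(U\cap f^{-i}A)$, and each $f^i$ increases volume by at most a constant factor.

**Theorem C.** *Suppose $f$ is covering and $\alpha'$ relaxes $\alpha$. There is $C$ such that, for all $n\ge1$,*

$$
\int\frac{N_n}{n}\,dm\cdot\int\min(h',n)\,dm\le C. \tag{4}
$$

*In particular, positive frequency on a set of positive measure implies $h'\in L^1$. Moreover, if any $C^2$ local diffeomorphism of the circle has positive frequency of $\sigma$-hyperbolic times almost everywhere, then $h_{\sigma'}\in L^1$ for all $\sigma'\in(\sigma,1)$.*

For covering maps, integrability for some parameter is therefore equivalent to positive frequency for some parameter. In general, the answer to Question 2 is negative.

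**Theorem D.** *Let $D\ge2$ and let $a_n>0$ tend to $0$. There is a $C^\infty$ local diffeomorphism $f$ of the flat torus $\mathbb T^D$ such that:*

*(a) For almost every $z$,*
$$\limsup_{n\to\infty}\frac1n\sum_{j<n}\log\|Df(f^jz)^{-1}\|\le\log\frac9{10}.$$
*For each $\sigma\in(9/10,1)$, the frequency of $\sigma$-hyperbolic times is bounded below by a positive constant almost everywhere.*

*(b) For every $\sigma\in(0,1)$, we have $m(h_\sigma>n)\ge a_n$ for all large $n$.*

Taking $a_n=1/\log(n+1)$ gives $h_\sigma\notin L^p$ for every $\sigma$ and every $p>0$.

Finally, better tails give a quantitative form of Theorem A.

**Theorem E.** *Let $\alpha'$ relax $\alpha$.*

*(a) If $m(h>n)=O(n^{-p})$ with $p>1$, then $m(N_n'\le\theta_0n)=O(n^{1-p})$ for some $\theta_0>0$.*

*(b) If $m(h>n)=O(e^{-cn^\gamma})$ with $c>0$ and $0<\gamma\le1$, then $m(N_n'\le\theta_0n)=O(e^{-c'n^\gamma})$ for some $\theta_0,c'>0$.*

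## 2. Preliminaries

Preimages of null sets under $f$ are null. The definition of hyperbolic times gives, for $0\le j\le n$,

$$
H_n\subset f^{-j}H_{n-j},\qquad H_j\cap H_n=H_j\cap f^{-j}H_{n-j}. \tag{5}
$$

This property is called coherence in [P2]. With $\delta_0=\min(1,\delta)$, we also have

$$
d(f^{n-k}x)\ge\delta_0\sigma^{bk}\qquad(x\in H_n,\ 1\le k\le n). \tag{6}
$$

The next lemma is the pre-ball construction of Alves, Bonatti and Viana [ABV, Lemma 5.2 and Corollary 5.3]. We include the proof because our hypotheses are weaker.

**Lemma 1.** *Given $\alpha$ and $\eta>0$, there is $r>0$ such that each $x\in H_n$, $n\ge1$, has an open neighbourhood $V_n(x)\subset\overline B(x,r\sigma^{n/2})$ with the following properties.*

1. *The sets $f^jV_n(x)$, $0\le j<n$, avoid $S$, and $f^n$ maps $V_n(x)$ diffeomorphically onto $B(f^nx,r)$.*
2. *Each of the functions $|\det Df^n|$, $\|Df^{-1}\|\circ f^j$ and $d\circ f^j$, for $0\le j<n$, varies on $V_n(x)$ by a factor at most $e^\eta$.*

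*Proof.* Take $r$ smaller than $\delta_0/2$ and the injectivity radius. Put $x_k=f^{n-k}x$ and $D_k=\overline B(x_k,r\sigma^{k/2})$. For $1\le k\le n$ and $z\in D_k$, (6) gives $\operatorname{dist}(z,x_k)\le(r/\delta_0)d(x_k)$. The left side of (1) at the pair $(x_k,z)$ is then at most $B_0\delta_0^{-\beta}r\sigma^{k/4}$. Decrease $r$ so that

$$
B_0\delta_0^{-\beta}r\sum_{k\ge1}\sigma^{k/4}\le\tfrac12\min(\eta,|\log\sigma|),\qquad |\log(1\pm r/\delta_0)|\le\eta/2.
$$

We construct maps $g_k:B(x_0,r)\to D_k$ with $g_0=\mathrm{id}$, $g_k(x_0)=x_k$, $f\circ g_k=g_{k-1}$ and

$$
\|Dg_k\|\le\sigma^{-k/2}\prod_{i=1}^k\|Df(x_i)^{-1}\|\le\sigma^{k/2}.
$$

Given $g_{k-1}$, take its image of each radial geodesic and lift it through $f$, starting at $x_k$. While the lift stays in $D_k$, its speed obeys the displayed bound, so its length is less than $r\sigma^{k/2}$. It therefore never reaches the boundary of the compact set $D_k\subset M\setminus S$, and the whole path lifts. These lifts define $g_k$. The set $V_n(x)=g_n(B(x_0,r))$ has the required properties. ∎

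Two such inverse branches of $f^n$, restricted to a common connected open set, either coincide or have disjoint images. This is because the set where they agree is open and closed.

The bound $f^n_*(m|H_n)\le Km$ appears in [AA]. We need a localized version.

**Lemma 2.** *Let $K=e^\eta/\min_w m(B(w,r))$ and $n\ge1$. Suppose $A\subset H_n$ and $A^*\supset\bigcup_{x\in A}V_n(x)$ are Borel sets. Then*

$$
f^n_*(m|A)\le K\,m(A^*)\,m.
$$

*In particular, $f^n_*(m|H_n)\le Km$ for all $n\ge0$.*

*Proof.* The density of $f^n_*(m|A)$ at $w$ is $\sum|\det Df^n(x)|^{-1}$, summed over $x\in A\cap f^{-n}(w)$. By Lemma 1, each term is at most $K\,m(V_n(x))$. These sets $V_n(x)$ are disjoint and contained in $A^*$. ∎

**Lemma 3.** *Let $\alpha'$ relax $\alpha$. Choose $\eta>0$ with*

$$
e^\eta\sigma\le\sigma',\qquad e^\eta\delta'\le\delta,\qquad e^\eta(\sigma')^{b'}\le\sigma^b.
$$

*Let $V_n(x)$ be given by Lemma 1 with this $\eta$, for either parameter. If $j\le n$ and $V_n(x)$ meets $H_j$, then $V_n(x)\subset H_j'$. In particular, $H_n\subset H_n'$ and $h'\le h$.*

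*Proof.* Take $y\in V_n(x)\cap H_j$, $z\in V_n(x)$ and $1\le k\le j$. The product of $\|Df(f^iz)^{-1}\|$ over $j-k\le i<j$ is at most $(e^\eta\sigma)^k\le(\sigma')^k$. If $d(f^{j-k}z)\le\delta'$, then $d(f^{j-k}y)\le\delta$, and so

$$
d(f^{j-k}z)\ge e^{-\eta}\sigma^{bk}\ge(\sigma')^{b'k}.
$$

Thus $z\in H_j'$. ∎

## 3. Proof of Theorem A

Call a Borel set $E$ *invariant* if $f^{-1}E=E$ up to a null set.

**Step 1: decomposition at the last hyperbolic time.** For $\ell\ge0$, let $G_{n,\ell}$ be the set of points whose last hyperbolic time in $[0,n]$ is at most $n-\ell$. Thus $G_{n,0}=M$. By (5), this last time equals $n-k$ exactly on

$$
H_{n-k}\cap f^{-(n-k)}\{h>k\}.
$$

Let $E$ be invariant and let $A\subset E$ be compact. Put $A_0=M$, and for $j\ge1$ let $A_j$ be the closed $r\sigma^{j/2}$-neighbourhood of $A$. Lemma 2 gives

$$
m(A\cap G_{n,\ell})\le K\sum_{k=\ell}^n m(A_{n-k})\,m(E\cap\{h>k\}).
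$$

We have $m(A_j)\to m(A)$ and $\sum_km(h>k)<\infty$. Dominated convergence yields

$$
\limsup_{n\to\infty}m(A\cap G_{n,\ell})\le K\,m(A)\sum_{k\ge\ell}m(E\cap\{h>k\}). \tag{7}
$$

**Step 2: finitely many ergodic components.** If $m(E)>0$, choose $A$ of positive measure and take $\ell=0$ in (7). This gives $\int_Eh\,dm\ge1/K$. Hence a partition of $M$ into invariant sets of positive measure has at most $K\int h\,dm$ members.

Choose such a partition with as many members as possible. On each member $E$, every invariant measurable function is almost everywhere constant.

**Step 3: existence of the limit.** Since $h$ is finite almost everywhere and preimages of null sets are null, (5) shows that almost every point has infinitely many hyperbolic times. Fix a member $E$ of the partition. After removing a null set, we may assume that all its points have this property and that $f(E)\subset E$.

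For $x\in E$ and $k\ge h(x)$, (5) gives

$$
x\in H_k\iff f^{h(x)}x\in H_{k-h(x)}\iff fx\in H_{k-1}.
$$

Therefore $\liminf N_n/n$ and $\limsup N_n/n$ are invariant functions, and so are almost everywhere constant on $E$. It suffices to show that they agree on a subset of positive measure.

Consider the tower $\widehat E=\{(x,i):x\in E,\ 0\le i<h(x)\}$. Give it the measure $\widehat m$ equal to $m$ on each level. This measure is finite because $h\in L^1$. Define

$$
\widehat f(x,i)=\begin{cases}(x,i+1),&i+1<h(x),\\(f^{h(x)}x,0),&i+1=h(x).\end{cases}
$$

Then $\widehat f^n(x,0)=(f^jx,n-j)$, where $j$ is the last hyperbolic time of $x$ in $[0,n]$. Let $m_0$ be the restriction of $\widehat m$ to level zero. Lemma 2, applied on each level, gives

$$
\widehat f^n_*m_0\le K\widehat m\qquad(n\ge0).
$$

The densities of the Cesàro averages of these measures thus have a weakly convergent subsequence in $L^2(\widehat m)$. Along it, the averages converge on every Borel set. The limit $\widehat\mu$ is therefore $\widehat f$-invariant, has mass $m(E)$, and satisfies $\widehat\mu\le K\widehat m$.

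Every orbit reaches level zero, so that level has positive $\widehat\mu$-measure. The number of visits of $(x,0)$ to level zero before time $n$ is $N_n(x)$. By Birkhoff's theorem, $N_n/n$ converges on a subset of $E$ of positive volume. Thus $\theta$ exists and is constant almost everywhere on $E$.

**Step 4: the lower bound.** Apply (7) with $E=M$ and $\ell=L$. For every compact $A$,

$$
\liminf_{t\to\infty}m(A\setminus G_{t,L})\ge m(A)/2.
$$

A point outside $G_{t,L}$ has a hyperbolic time in $(t-L,t]$. Consequently

$$
\sum_{t<n}m(A\setminus G_{t,L})\le L\int_AN_n\,dm.
$$

Dividing by $n$ and passing to the limit gives $\int_A\theta\,dm\ge m(A)/(2L)$. By inner regularity, $\theta\ge1/(2L)$ almost everywhere.

**Step 5: invariant measures and slow recurrence.** For each component $E$, push $\widehat\mu/m(E)$ forward by $(x,i)\mapsto f^ix$. This gives an invariant probability $\mu_E\ll m|E$, which is ergodic by Step 2.

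For $\varphi\in L^1(\mu_E)$, the set where the Birkhoff averages converge to $\int\varphi\,d\mu_E$ is invariant and meets $E$ in positive volume. It therefore has full volume in $E$. Using a countable dense set of continuous functions, we see that almost every point of $E$ lies in the basin of $\mu_E$. The measures $\mu_E$ are distinct, so their basins are the sets $E$, up to null sets.

Finally, (6) gives $|\log d(f^ix)|\le Ch(x)$ for $0\le i<h(x)$. Hence

$$
\int|\log d|\,d\mu_E\le\frac{CK}{m(E)}\int h^2\,dm.
$$

If this is finite, then $\int|\log d_\varepsilon|\,d\mu_E\to0$ as $\varepsilon\to0$. There are finitely many components, so (2) follows. ∎

## 4. Proof of Theorem C

Take $\eta$ from Lemma 3, and take $r$ from Lemma 1 for the parameter $\alpha$. Let $U$ be an open ball of radius $r/2$, and put $m_j=m(H_j\cap f^{-j}U)$.

For $j\ge1$, consider the sets $V_j(x)\cap f^{-j}U$ with $x\in H_j\cap f^{-j}U$. Any two are equal or disjoint. They cover $H_j\cap f^{-j}U$, and they lie in $H_j'$ by Lemma 3. Each is mapped onto $U$ with distortion at most $e^\eta$. Summing over them gives, for every Borel set $Z\subset U$,

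$$
m(H_j'\cap f^{-j}Z)\ge e^{-\eta}\,m_j\,m(Z). \tag{8}
$$

This also holds trivially for $j=0$.

Take $I,c$ as in (3). Let $Z_k$ be the set of $z\in U$ with no $\alpha'$-hyperbolic time in $(I,k]$. If $z\in U$, $i\le I$ and $h'(f^iz)>k$, then $z\in Z_k$ by (5). Thus

$$
c\,m(h'>k)\le(I+1)\,m(Z_k). \tag{9}
$$

Fix $t$, and consider the sets $H_j'\cap f^{-j}Z_{t-j}$ for $0\le j\le t$. Suppose $x$ belongs to those with indices $j<j'$. Then $j'-j\le t-j$ is an $\alpha'$-hyperbolic time for $f^jx\in Z_{t-j}$, so $j'-j\le I$. Each point therefore lies in at most $I+1$ of these sets. With (8) and (9), this gives

$$
\sum_{j=0}^t m_j\,m(h'>t-j)\le C_U:=e^\eta(I+1)^2/c.
$$

Summing over $t<2n$, we get

$$
\Big(\sum_{j<n}m_j\Big)\Big(\sum_{k<n}m(h'>k)\Big)\le2nC_U.
$$

The second factor equals $\int\min(h',n)\,dm$. Summing over a finite cover of $M$ by such balls proves (4).

If the frequency is positive on a set of positive measure, Fatou's lemma gives $\liminf\int N_n/n\,dm>0$. Then (4) gives $h'\in L^1$.

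For the statement about the circle, it remains to check that $f$ is covering. Let $U$ be an open arc. Fatou's lemma gives $\limsup m(U\cap H_n)>0$. Hence, for some $n$,

$$
\int_U|(f^n)'|\,dm\ge\sigma^{-n}m(U\cap H_n)>1.
$$

A lift of $f^n$ is monotone, so $f^n(U)$ is the whole circle. Since $f$ is Lipschitz, it is covering. ∎

## 5. Proof of Theorem D

We construct a map with a trapping annulus on which both directions expand on average. Outside the annulus we place an invariant circle which repels very slowly.

That trapping is compatible with a positive central exponent was observed for fast–slow systems by De Simoi and Liverani [DL] and studied in [DLPV]. Our construction is self-contained. Step 3 uses the familiar method of standard pairs and martingales.

**Step 1: the map.** First let $D=2$. Choose an odd, $1$-periodic, $C^\infty$ function $w$ such that:

- $w(y)=y/10$ for $|y|\le1/3$, $w>0$ on $(0,1/2)$, and $|w'|\le1/2$;
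- $w'(1/2)=0$;
- for all large $n$, $|w(y)|\le a_n/n$ whenever $|y-1/2|\le2a_n$.

To see that $w$ exists, note that $\omega(s)=\min\{a_n/n:2a_n\ge s\}$ is positive and nondecreasing for small $s>0$. Take a smooth $\zeta$ which is positive on $(1,4)$ and zero elsewhere. If $c_j>0$ decreases fast enough, then $\sum_jc_j\zeta(2^js)$ is smooth and flat at $0$, and for small $s>0$ it is positive and at most $\omega(s)$. Use this function for $w(1/2-s)$ near $s=0$, and interpolate.

Let $\chi:\mathbb R\to[0,1]$ be smooth and $1$-periodic, with $\chi(y)=1$ for $|y|\le1/4$ and $\chi(y)=0$ for $1/3\le|y|\le1/2$. Fix a positive integer $c$ so large that $\varepsilon=2/(5\pi c)$ satisfies $\varepsilon\le1/80$ and $\varepsilon\|\chi'\|_\infty\le1/4$. Set

$$
G(t,y)=y-w(y)+\varepsilon\chi(y)\sin2\pi t.
$$

Its partial derivatives satisfy

$$
\tfrac14\le G_y\le\tfrac74,\qquad 1+cG_t=1+\tfrac45\chi(y)\cos2\pi t\in[\tfrac15,\tfrac95]. \tag{10}
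$$

For a large integer $q$, define

$$
f(x,y)=\big(q^2x+qc\,G(qx,y),\ G(qx,y)\big).
$$

This descends to $\mathbb T^2$. Its Jacobian is $q^2G_y>0$, so it is a local diffeomorphism. Moreover,

$$
Df^{-1}=\begin{pmatrix}q^{-2}&-c/q\\[2pt]-G_t/(qG_y)&(1+cG_t)/G_y\end{pmatrix}. \tag{11}
$$

In the rest of this section, implied constants depend only on $G$ and $c$.

**Step 2: trapping.** If $1/3<|y|<1/2$, then $|G(t,y)|=|y|-w(|y|)$. So the orbit eventually enters $\{|y|\le1/3\}$. In that region,

$$
|G(t,y)|\le\tfrac9{10}|y|+\tfrac1{80}.
$$

Thus every orbit outside the circle $\{y=1/2\}$ eventually remains in $\{|y|\le1/4\}$. There, (11) gives

$$
\log\|Df^{-1}\|=\phi(qx)+O(1/q),\qquad
\phi(t)=\log\Big(\tfrac{10}9\big(1+\tfrac45\cos2\pi t\big)\Big). \tag{12}
$$

Since $1+\frac45\cos2\pi t=\frac45|1+\frac12e^{2\pi it}|^2$, we have $\int_0^1\phi=\log(8/9)$.

**Step 3: averaging.** Work in $\mathbb R^2$ and fix $y_0$. Write $(x_n,y_n)=f^n(x_0,y_0)$ and $t_n=qx_n$. Then

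$$
y_{n+1}=G(t_n,y_n),\qquad t_{n+1}=q^2(t_n+cy_{n+1}).
$$

We claim that, for large $q$ and all $n$, the map $t_0\mapsto t_n$ is an increasing diffeomorphism of $\mathbb R$, and $y_n=\gamma_n(t_n)$ with $|\gamma_n'|\le1/q$ and $|\gamma_n''|\le1$.

This is clear for $n=0$. Assuming it for $n$, put

$$
\Gamma_n(t)=G(t,\gamma_n(t)),\qquad\Phi_n(t)=q^2(t+c\Gamma_n(t)),
$$

so that $t_{n+1}=\Phi_n(t_n)$. We have $\Gamma_n',\Gamma_n''=O(1)$. By (10), for large $q$,

$$
q^2/10\le\Phi_n'\le2q^2,\qquad\Phi_n''=O(q^2).
$$

The function $\gamma_{n+1}=\Gamma_n\circ\Phi_n^{-1}$ then satisfies $\gamma_{n+1}'=O(q^{-2})$ and $\gamma_{n+1}''=O(q^{-4})$. This proves the claim.

Regard $\rho_n=dt_0/dt_n$ as a function of $t_n$. From $\rho_{n+1}\circ\Phi_n=\rho_n/\Phi_n'$ we get

$$
\|(\log\rho_{n+1})'\|_\infty\le10q^{-2}\big(\|(\log\rho_n)'\|_\infty+O(1)\big).
$$

Hence $(\log\rho_n)'=O(q^{-2})$, uniformly in $n$.

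Give $t_0$ the uniform distribution on $[0,q]$. Construct successively finer finite interval partitions $\mathcal P_n$ of $[0,q]$ such that $t_n$ maps each element of $\mathcal P_n$ onto an interval of length between $q$ and $2q$. This is possible by repeated subdivision, since each $\Phi_n$ expands. Put $Y_n=\phi(t_n)$.

Conditioned on an element of $\mathcal P_n$, the density of $t_n$ is constant up to a factor $1+O(1/q)$, on an interval of length at least $q$. Since $\phi$ is $1$-periodic,

$$
\mathbb E(Y_n\mid\mathcal P_n)=\log(8/9)+O(1/q).
$$

On an element of $\mathcal P_{n+1}$, the variable $t_n$ varies by at most $20/q$. Hence

$$
Y_n=\mathbb E(Y_n\mid\mathcal P_{n+1})+O(1/q).
$$

The variables $\mathbb E(Y_n\mid\mathcal P_{n+1})-\mathbb E(Y_n\mid\mathcal P_n)$ are uniformly bounded martingale differences. Their averages tend to zero almost surely. By (12) and Fubini's theorem, for almost every $z$,

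$$
\limsup_{n\to\infty}\frac1n\sum_{j<n}\log\|Df(f^jz)^{-1}\|\le\log\frac89+O(1/q).
$$

Fix $q$ so large that the right side is at most $\log(9/10)$.

Positive frequency now follows by Pliss's argument. For $\sigma\in(9/10,1)$, put

$$
P_n=\sum_{j<n}\big(\log\sigma-\log\|Df(f^jz)^{-1}\|\big).
$$

Then $\liminf P_n/n\ge\log(10\sigma/9)>0$. The running maximum $\max_{0\le j\le n}P_j$ increases only at $\sigma$-hyperbolic times, and its increments are uniformly bounded. This proves (a).

**Step 4: the tail.** Let $n$ be large and $|y_0-1/2|\le a_n$. On the strip $|y-1/2|\le2a_n$ we have $\chi=0$, and each iterate changes $y$ by at most $a_n/n$. The orbit therefore remains in this strip for $n$ steps.

Fix $\sigma<1$. By (11), on this strip and for large $n$,

$$
\|Df^{-1}\|\ge\frac1{1-w'(y)}>\sigma.
$$

None of the times $1,\dots,n$ can then be $\sigma$-hyperbolic. Thus $m(h_\sigma>n)\ge2a_n$, which proves (b).

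For $D>2$, take the product with multiplication by $10$ on $\mathbb T^{D-2}$. By (10) and (11), $\|Df^{-1}\|\ge4/35>1/10$ everywhere. Taking the product therefore leaves the norm of the inverse derivative unchanged. ∎

## 6. Proof of Theorem B

Let $Tx=2x$ on $\mathbb R/\mathbb Z$, and let $\|x\|$ denote the distance from $x$ to $0$.

### Part (a)

Put $\Psi(x)=x+\frac1{10\pi}\sin2\pi x$ and $f=\Psi\circ T\circ\Psi^{-1}$. Then

$$
(f^k)'(\Psi x)=2^k\,\frac{\Psi'(T^kx)}{\Psi'(x)},
$$

and in particular $f'\ge4/3$. Since $\Psi'$ is a strictly decreasing function of $\|x\|$, the time $n$ is $\frac12$-hyperbolic for $\Psi x$ exactly when $\|T^nx\|\le\|T^jx\|$ for all $0\le j<n$.

Almost every $T$-orbit visits $\{\|x\|\le\varepsilon\}$ with frequency $2\varepsilon$. After the first visit, every hyperbolic time is such a visit. As $\varepsilon$ is arbitrary, hyperbolic times have frequency zero.

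On the other hand, $h(\Psi x)$ is the first $n\ge1$ with $\|T^nx\|\le\|x\|$. Suppose $\|x\|\ge2^{-j}$ and $h(\Psi x)>n$. Then none of the independent events $T^{ij}x\in[0,2^{-j})$, $1\le i\le n/j$, occurs. Therefore

$$
m(h>n)\le C\big(2^{-j}+(1-2^{-j})^{\lfloor n/j\rfloor}\big).
$$

Taking $2^j$ comparable to $n^{1-\varepsilon}$ gives $m(h>n)=O(n^{-1+\varepsilon})$ for every $\varepsilon\in(0,1)$. Hence $h\in L^p$ for all $p<1$.

### Part (b)

Let $f=T$. Define the increasing sequence $\ell_j=j+\lceil2^j/j\rceil$, and set

$$
S=\bigcup_{j\ge3}\{x\in2^{-\ell_j}\mathbb Z/\mathbb Z:\ \|x\|\le2^{-j}\}.
$$

This set is countable and compact, and (1) holds with $\beta=1$.

For non-dyadic $x$, let $j(x)$ be the length of its first block of equal binary digits. Thus $2^{-j(x)-1}<\|x\|<2^{-j(x)}$. If $j(x)=1$, then $d(x)>1/8$. If $j=j(x)\ge2$, then

$$
d(x)\ge2^{-\ell_j}\|T^{\ell_j}x\|, \tag{13}
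$$

with equality for $j\ge3$.

*Zero frequency.* The equality case gives

$$
\int|\log_2d|\,dm\ge\sum_{j\ge3}2^{-j}\ell_j=\infty.
$$

By (6) with $k=n=h(x)$, the first hyperbolic time is non-integrable for every parameter. Since $T$ is covering, Theorem C gives $\liminf N_n/n=0$ almost everywhere, for every parameter.

*Moments.* Take $\alpha=(1/2,1/10,1/5)$. Put $\lambda(1)=0$ and $\lambda(j)=10\ell_j$ for $j\ge2$. We claim that $n$ is a hyperbolic time for $x$ if

$$
\lambda(j(T^ix))\le n-i\qquad(0\le i<n). \tag{14}
$$

Only the distance condition needs checking, and only at indices $i$ with $j=j(T^ix)\ge2$. Put $k=n-i$ and $j'=j(T^{i+\ell_j}x)$. By (14), $\ell_j\le k/10$, so $i+\ell_j<n$. If $j'=1$, then $j'+1\le\ell_j\le k/10$. Otherwise (14) gives $j'+1\le\ell_{j'}\le k/10$. In both cases (13) yields

$$
d(T^ix)\ge2^{-\ell_j-j'-1}\ge2^{-k/5},
$$

which proves the claim.

The lengths $R_1,R_2,\dots$ of the successive blocks of equal digits are independent, with $m(R_a=j)=2^{-j}$. Call $s\ge0$ *free* if $\lambda(R_a)\le s-a$ for all $1\le a\le s$. If $s\ge1$ is free, then $n=R_1+\dots+R_s$ satisfies (14). Indeed, if digit $i+1$ lies in block $a$, then $j(T^ix)\le R_a$ and $n-i\ge s-a$.

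The probability that $s$ is free is

$$
v_s=\prod_{k=0}^{s-1}m(\lambda(R_1)\le k).
$$

Each factor is at least $1/2$. Also $m(\lambda(R_1)>k)=o(1/k)$, because $\ell_j=o(2^j)$. Thus $v_s\ge c_\varepsilon s^{-\varepsilon}$ for every $\varepsilon>0$ and $s\ge1$.

Let $\tau$ be the first positive free index. If $k$ is free, then $k+t$ is free exactly when $t$ is free for the independent sequence $R_{k+1},R_{k+2},\dots$. Decomposing at the last free index in $[0,s]$ gives

$$
1=\sum_{k=0}^sv_k\,m(\tau>s-k)\ge(s+1)\,v_s\,m(\tau>s).
$$

The $R_a$ have mean $2$ and finite variance. By Chebyshev's inequality,

$$
m(h>3s)\le m(\tau>s)+m(R_1+\dots+R_s>3s)=O(s^{-1+\varepsilon}).
$$

Hence $h\in L^p$ for all $p<1$. ∎

## 7. Proof of Theorem E

Use Lemmas 1 and 2 for the parameter $\alpha'$, with $\eta$ from Lemma 3. In this section $K$ denotes the resulting constant. Put

$$
u(\ell)=m(h\ge\ell),\qquad Q(a,\ell)=H_a'\cap f^{-a}\{h'\ge\ell\}.
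$$

Thus $Q(a,\ell)$ is the event that a gap of length at least $\ell$ between $\alpha'$-hyperbolic times starts at time $a$.

**Step 1: a product bound for gaps.** For $0\le a_1<\dots<a_s$, we claim that

$$
m\Big(\bigcap_{i=1}^sQ(a_i,\ell_i)\Big)\le\prod_{i=1}^s\big(Ku(\ell_i)\big). \tag{15}
$$

If $n\ge1$ and $x\in H_n'\cap\{h'\ge\ell\}$, then $\ell\le n$, and Lemma 3 gives $V_n(x)\subset\{h\ge\ell\}$. By Lemma 2,

$$
f^n_*\big(m|H_n'\cap\{h'\ge\ell\}\big)\le Ku(\ell)\,m. \tag{16}
$$

Let $\nu_i$ be the push-forward under $f^{a_i}$ of the restriction of $m$ to $H_{a_i}'\cap\bigcap_{j<i}Q(a_j,\ell_j)$. Then $\nu_1\le Km$. With $n=a_{i+1}-a_i$, (5) gives

$$
\nu_{i+1}=f^n_*\big(\nu_i|H_n'\cap\{h'\ge\ell_i\}\big).
$$

Induction using (16) yields $\nu_s\le K\prod_{i<s}(Ku(\ell_i))\,m$. Evaluating this on $\{h'\ge\ell_s\}\subset\{h\ge\ell_s\}$ proves (15).

**Step 2: an exponential moment.** Put $\psi(\ell)=\frac{p-1}2\log(1+\ell)$ in case (a), and $\psi(\ell)=\frac c2\ell^\gamma$ in case (b). In both cases $\psi(\ell)/\ell$ is nonincreasing. Below, sums over $\ell$ run over powers of two. Choose a power of two $L$ such that

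$$
K\sum_{\ell\ge L}\ell\,e^{\psi(\ell)}u(\ell)\le\frac18.
$$

Fix an integer $R>L$ and put $t=\psi(R)/R$. For $\ell\le R$ we have $e^{t\ell}-1\le t\ell e^{\psi(\ell)}$.

Let $g_a=h'\circ f^a$ on $H_a'$, and $g_a=0$ elsewhere. If $L\le g_a<R$, let $\xi_a$ be $g_a$ rounded down to a power of two. Otherwise let $\xi_a=0$. Then

$$
e^{t\xi_a}\le1+\sum_{L\le\ell<R}(e^{t\ell}-1)\,\mathbf 1_{Q(a,\ell)}.
$$

Multiply over $a<n$, expand, and apply (15):

$$
\int e^{t\sum_{a<n}\xi_a}\,dm\le\Big(1+K\sum_{L\le\ell<R}(e^{t\ell}-1)u(\ell)\Big)^n\le e^{tn/8}.
$$

We always have $\sum_{a<n}g_a\ge n$. If $N_n'\le n/(2L)$, the gaps shorter than $L$ contribute at most $n/2$ to this sum. Hence either $g_a\ge R$ for some $a<n$, or $\sum_{a<n}\xi_a\ge n/4$. By (15) and Markov's inequality,

$$
m\Big(N_n'\le\frac n{2L}\Big)\le Kn\,u(R)+\exp\Big(-\frac{n\psi(R)}{8R}\Big).
$$

In case (b), take $R=n$.

In case (a), take $R=\lceil\varepsilon n\rceil$. The first term is $O(n^{1-p})$. For large $n$, the second is at most $(\varepsilon n)^{-(p-1)/(32\varepsilon)}$, which is $O(n^{1-p})$ when $\varepsilon=1/32$. ∎
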